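\documentclass[12pt]{amsart}
\usepackage{a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}
\title[Minimal weight expansions in Pisot bases]{Recognising and counting minimal weight expansions in Pisot bases: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grabner and Steiner showed that, for a linear recurrent base sequence of Pisot type, the expansions of minimal weight form a regular language, and that the summatory function of the number of such expansions is asymptotic to a power of $N$ times a continuous periodic function of $\log N$. We give short, self-contained proofs of both statements. The first is deduced from a triangle inequality and the Myhill--Nerode theorem. The second is obtained by comparing the summatory function at two successive scales. This needs neither measures nor Fourier analysis, and it gives a smaller error term.
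\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
When a multiple $nP$ of a point on an elliptic curve is computed from a digital expansion of~$n$, the number of additions and subtractions is governed by the weight of that expansion. With signed digits an integer has many expansions, so one asks which of them are lightest and how many of these there are. In base~$2$, a lightest expansion was found by Reitwiesner~\cite{Rei}, and Grabner and Heuberger~\cite{GH} solved the counting problem. For the powers of a Pisot number~$\beta$, Frougny and Steiner~\cite{FS} proved that the expansions of minimal weight form a regular language.

Grabner and Steiner~\cite{GS} treated integer base sequences $U$ which eventually satisfy the recurrence given by the minimal polynomial of~$\beta$, such as the Fibonacci numbers. Their main result has two parts. The $U$-expansions of minimal weight form a regular language \cite[Theorem~2.1]{GS}, and the number $f(n)$ of such expansions of~$n$ satisfies
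\begin{equation*}
\sum_{|n|<N} f(n) = N^{\log_\beta\alpha}\,\Phi(\log_\beta N) + \mathcal{O}(N^\lambda)
\end{equation*}
with a continuous periodic function $\Phi$ and an explicit $\lambda<\log_\beta\alpha$ \cite[Theorem~3.11]{GS}. Their proof of the first part starts from the transducer of~\cite{FS} and adds a second transducer for the least significant digits. For the second part they construct a limit measure from its Fourier transform, an infinite matrix product. They then bound its modulus of continuity and apply a Berry--Esseen inequality.

In the present paper both parts are proved directly, under the same hypotheses (Theorems~\ref{thm:regular} and~\ref{thm:sum}). We attach to a word $x$ its \emph{profile}, the sequence of the values of $x,x0,x00,\ldots$ Profiles treat all digit positions alike, so that no transducers and no detour through $\beta$-expansions are needed. For the summatory function~$S$, we estimate $S(\beta t)-\alpha S(t)$ by reading each word only until it is clear whether it has to be counted. The resulting exponent $\lambda$ is smaller than the one in~\cite{GS}. The further results of that paper, on the purity of the limit measure and on the joint spectral radius, are neither used nor reproved.

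Several ideas are borrowed. The proof of Theorem~\ref{thm:regular} adapts Cannon's argument for the finiteness of the set of cone types (cf.\ \cite{Can} and \cite[Proposition~4.1]{NS}). The finiteness of the set of carries goes back to Frougny~\cite{Fro}. Weight differences are bounded by weights of carries in \cite[Theorem~3.10]{FS}, and a related dynamic programming method is studied by Heigl and Heuberger~\cite{HH}, following Suppakitpaisarn, Edahiro and Imai. The polynomial in Proposition~\ref{p:digits} is taken from \cite[Section~5]{FPS}; see also~\cite{AZ}. The use of long blocks of zeros in Section~\ref{sec:automaton} and of two competing blocks in Lemma~\ref{l:gamma} comes from~\cite{GS}. Zhou~\cite{Zho1,Zho2} obtains periodic fluctuations by telescoping over successive scales when the digits can be chosen independently. In that situation there is an exact functional equation for the geometric base; here its role is taken by Proposition~\ref{p:scales}.

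We rely on two textbook results (cf.\ \cite{Sak,LM}). By the Myhill--Nerode theorem, a language $L$ over a finite alphabet is recognised by a finite automaton if and only if it has finitely many quotients $\{u: xu\in L\}$, and the non-empty quotients are the states of its trim minimal automaton. By the Perron--Frobenius theorem, a primitive matrix $A$ has a simple positive eigenvalue $\alpha$ exceeding all others in modulus, and $\alpha^{-j}A^j$ tends to a positive matrix.

\section{$U$-expansions of minimal weight}\label{sec:expansions}

\subsection{Setting}
Let $\beta$ be a Pisot number with minimal polynomial $\sum_{i=0}^d a_iX^i$ and conjugates $\beta_1=\beta,\beta_2,\ldots,\beta_d$; thus $\beta>1$, $a_d=1$ and $|\beta_i|<1$ for $i\ge2$. Let $1=U_0<U_1<\cdots$ be integers such that, for some $h\ge0$,
\begin{equation}\label{eq:rec}
\sum_{i=0}^d a_iU_{k+i}=0\quad\mbox{for all}\ k\ge h.
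\end{equation}
For $k\ge h$, $U_k$ is a fixed linear combination of the $\beta_i^k$. Hence there is $c>0$ with
\begin{equation}\label{eq:E}
E=\sum_{k\ge0}|U_k-c\,\beta^k|<\infty.
\end{equation}

A word $z=z_{k-1}\cdots z_0\in\mathbb{Z}^*$ has \emph{length} $|z|=k$, \emph{value} $[z]=\sum_j z_jU_j$ and \emph{weight} $\|z\|=\sum_j|z_j|$. We call it an \emph{expansion} of~$[z]$, and we put $z(\beta)=\sum_jz_j\beta^j$. Words are added and subtracted digitwise, after padding with leading zeros. The language under study is
\begin{equation*}
L_U=\{z\in\mathbb{Z}^*:\ \|z\|\le\|y\|\ \mbox{for all}\ y\in\mathbb{Z}^*\ \mbox{with}\ [y]=[z]\},
\end{equation*}
and its elements are called \emph{minimal}. A minimal word stays minimal when some of its digits are replaced by zeros: otherwise we could lighten the new word and add the deleted digits back. By the greedy algorithm, every integer $n$ with $|n|<U_k$ has an expansion of length~$k$ with digits of modulus at most $g=\sup_jU_{j+1}/U_j<\infty$.

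\subsection{Regularity of $L_U$}
This subsection is devoted to the first part of the result of Grabner and Steiner.

\begin{theorem}\label{thm:regular}
For every sequence $U$ as above, $L_U$ is recognised by a finite automaton.
\end{theorem}

We begin by showing that only finitely many digits occur.

\begin{prop}\label{p:digits}
There is an integer $B\ge g$ such that $L_U\subseteq D^*$, where $D=\{-B,\ldots,B\}$.
\end{prop}

\begin{proof}
Consider $Q(X)=\prod_{i=1}^d(X^m-\beta_i^m)\in\mathbb{Z}[X]$ as $m\to\infty$. The coefficient of $X^{m(d-1)}$ is $-B$, where $B=\sum_i\beta_i^m\sim\beta^m$. There are $d$ other coefficients which can be non-zero, and each of them is $o(\beta^m)$. Since $Q(\beta)=0$, the recurrence~\eqref{eq:rec} also holds with the coefficients of $Q$ in place of the~$a_i$. Thus $BU_k$ has an expansion of weight $o(B)$, uniformly for $k\ge h+m(d-1)$. For all smaller~$k$ we have $BU_k=\mathcal{O}(\beta^{md})$, so the greedy expansion of $BU_k$ has weight $\mathcal{O}(m)=o(B)$.

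Fix $m$ so large that $B\ge g$ and every $BU_k$ has an expansion of weight less than~$B$. Then any word having a digit of modulus at least $B$ can be lightened.
\end{proof}

Let $x,u$ be words with digits of modulus at most~$2B$. By~\eqref{eq:E}, the values $[x]$ and $[xu]$ differ by at most $2BE$ from $c\,x(\beta)$ and $c\,\beta^{|u|}x(\beta)+c\,u(\beta)$ respectively. With $C=4BE+2Bc/(\beta-1)$, this gives
\begin{equation}\label{eq:basic}
\big|\beta^{-|u|}\,[xu]-[x]\big|\le C.
\end{equation}

The \emph{profile} of a word $x\in\mathbb{Z}^*$ is the integer sequence $\bar x$ given by $\bar x(j)=[x\,0^j]$, $j\ge0$. The map $x\mapsto\bar x$ is additive, so the profiles form a group. If $T$ denotes the shift, $(Te)(j)=e(j+1)$, then
\begin{equation*}
\overline{xu}=T^{|u|}\bar x+\bar u,\qquad\mbox{in particular}\qquad [xu]=\bar x(|u|)+[u].
\end{equation*}
For a profile~$e$, let $\nu(e)=\min\{\|x\|:\ x\in\mathbb{Z}^*,\ \bar x=e\}$. Clearly $\nu(e\pm e')\le\nu(e)+\nu(e')$ and $\nu(Te)\le\nu(e)$. Moreover,
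\begin{equation}\label{eq:factor}
\|x\|=\nu(\bar x)\quad\mbox{for every factor $x$ of a minimal word $z$.}
\end{equation}
Indeed, if $x$ is followed by $j$ digits in~$z$ and $\bar y=\bar x$, then $z-x\,0^j+y\,0^j$ has value $[z]$ and weight at most $\|z\|-\|x\|+\|y\|$.

The possible carries between two expansions of one integer are collected in the set
\begin{equation*}
F=\big\{\bar x:\ x\in\{-2B,\ldots,2B\}^*,\ |[x]|\le C\big\}.
\end{equation*}

\begin{prop}\label{p:carries}
The set $F$ is finite. If $xu,yv\in D^*$ satisfy $[xu]=[yv]$ and $|u|=|v|$, then $\bar y-\bar x\in F$.
\end{prop}

\begin{proof}
A profile is a linear combination of shifts of~$U$. It therefore satisfies~\eqref{eq:rec} and is determined by its first $h+d$ terms. For $e\in F$ these terms are integers, and $|e(j)|\le2C\beta^j$ by~\eqref{eq:basic}. So $F$ is finite. The second assertion follows by applying \eqref{eq:basic} to the word $(y-x)(v-u)$, which has value~$0$.
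\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Define the \emph{type} of a prefix $x$ of a minimal word to be the function
\begin{equation*}
\tau_x:F\to\mathbb{Z},\qquad \tau_x(e)=\nu(\bar x+e)-\|x\|.
\end{equation*}
By \eqref{eq:factor} and the triangle inequality, $|\tau_x(e)|\le\nu(e)$. Hence there are only finitely many types. All other words $x\in D^*$ have empty quotient, so it suffices to show that the type of $x$ determines $\{u\in D^*:xu\in L_U\}$.

Let $\tau_x=\tau_{x'}$, $u\in D^*$ and $xu\notin L_U$. Take a minimal expansion of $[xu]$, and write it as $yv$ with $|v|=|u|$, using leading zeros if necessary. Then $e=\bar y-\bar x$ lies in~$F$. Let $y'$ be a lightest word with profile $\overline{x'}+e$. We obtain
\begin{gather*}
[y'v]-[x'u]=e(|u|)+[v]-[u]=[yv]-[xu]=0,\\
\|y'\|-\|x'\|=\tau_{x'}(e)=\tau_x(e)\le\|y\|-\|x\|<\|u\|-\|v\|.
\end{gather*}
Thus $y'v$ is a lighter expansion of $[x'u]$, and $x'u\notin L_U$. Exchanging $x$ and $x'$ completes the proof.
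\end{proof}

\subsection{Properties of the automaton}\label{sec:automaton}
For the counting problem we need one more fact: somewhere inside a long block of zeros, the carry vanishes.

\begin{lemma}\label{l:cut}
The following holds for all sufficiently large~$R$. If $x,u\in D^*$, and $z\in L_U$ has the same length and value as $x\,0^Ru$, then $z=yv$ with
\begin{equation*}
\bar y=T^i\bar x,\qquad |v|=R-i+|u|,\qquad [v]=[u]
\end{equation*}
for some $0\le i\le R$.
\end{lemma}

\begin{proof}
By~\eqref{eq:E}, every fixed word $w$ satisfies
\begin{equation}\label{eq:profile}
\bar w(j)=c\,w(\beta)\,\beta^j+o(1)\qquad(j\to\infty).
\end{equation}
A profile, being an integer sequence, is therefore eventually zero or tends to $\pm\infty$. Choose $m\ge1$ such that each $e\in F$ has $T^me=0$ or $|e(m)|>C$. Then $e,T^me\in F$ implies $T^me=0$. Put $K=\max_{e\in F}\nu(e)$, and let $R\ge(2K+1)m$.

For $0\le i\le R$, let $y_i$ be the prefix of $z$ of length $|x|+i$. Then $e_i=\bar y_i-T^i\bar x\in F$ by Proposition~\ref{p:carries}. The word $w$ defined by $y_R=y_0w$ has profile $e_R-T^Re_0$, so $\|w\|\le2K$ by~\eqref{eq:factor}. Since $w$ has length~$R$, it contains~$0^m$. Hence $y_i=y_{i-m}0^m$ for some~$i$, and $e_i=T^me_{i-m}=0$. Take $y=y_i$. Then $[v]=[z]-\bar x(R+|u|)=[u]$.
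\end{proof}

From now on we fix such an $R$ which also satisfies $U_R>2C$.

\begin{corollary}\label{c:length}
If $|n|<U_k$, then every minimal expansion of $n$ without leading zeros has length at most $k+R$.
\end{corollary}

\begin{proof}
Let $u\in D^k$ be an expansion of~$n$, and let $z$ be a minimal one of length at least $k+R$. Lemma~\ref{l:cut} with $x\in0^*$ gives $z=yv$ with $|v|\le k+R$ and $\|y\|=\nu(0)=0$.
\end{proof}

Now let $\{0,1\}\subseteq\Sigma\subseteq\mathbb{Z}$ and $L=L_U\cap\Sigma^*$. Replacing $\Sigma$ by $\Sigma\cap D$ does not change~$L$, so we assume that $\Sigma\subseteq D$. Let $\mathcal{M}$ be the trim minimal automaton of~$L$ and $A$ its adjacency matrix.

\begin{prop}\label{p:reset}
If $xw$ is a prefix of a word of~$L$ and $|w|=R$, then $x\,0^R$ leads from the initial state of $\mathcal{M}$ to itself. The matrix $A$ has a simple positive eigenvalue $\alpha$ which exceeds all other eigenvalues in modulus.
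\end{prop}

\begin{proof}
The first assertion means that $x\,0^Ru\in L$ if and only if $u\in L$. If $x\,0^Ru\in L$, then replacing $x$ by zeros shows that $u\in L$. Conversely, let $u\in L$. Replacing $w$ by zeros shows that $x\,0^R$ is a factor of a minimal word, so $\nu(T^R\bar x)=\|x\|$. Let $z$ be a minimal expansion of $[x\,0^Ru]$. After padding $z$ or $x$ with leading zeros, Lemma~\ref{l:cut} yields
\begin{equation*}
\|z\|=\|y\|+\|v\|\ge\nu(T^i\bar x)+\|u\|\ge\nu(T^R\bar x)+\|u\|=\|x\,0^Ru\|.
\end{equation*}
Thus $x\,0^Ru\in L$.

It follows that every cycle of $\mathcal{M}$ lies in the strongly connected component of the initial state. This state has a loop with label~$0$. Hence $A$ is block triangular, with a primitive block for this component and a nilpotent block for the remaining states, if there are any. The Perron--Frobenius theorem gives the second assertion.
\end{proof}

\section{Average number of representations}\label{sec:average}
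Let $f(n)$ be the number of expansions of $n$ in $L$ without leading zeros, and let $f_k(n)$ be the number of its expansions in $L\cap\Sigma^k$. We study $S(t)=\sum_{|n|<t}f(n)$ for real $t\ge1$. By Corollary~\ref{c:length}, there is a constant $\kappa\ge0$ such that
\begin{equation}\label{eq:ffk}
f(n)=f_k(n)\quad\mbox{whenever}\quad |n|\le t,\ k\ge\log_\beta t+\kappa.
\end{equation}

Let $\alpha_2$ be an eigenvalue of $A$ of second largest modulus ($\alpha_2=0$ if $\mathcal{M}$ has only one state). For $x\in\Sigma^*$, put $M_j(x)=\#\{u\in\Sigma^j:xu\in L\}$. This is the number of paths of length $j$ from the state reached by $x$ to a terminal state, or $0$ if $x$ reaches no state. By Proposition~\ref{p:reset}, we have for every fixed $\sigma>|\alpha_2|$
\begin{equation}\label{eq:PF}
M_j(x)=p(x)\,\alpha^j+\mathcal{O}(\sigma^j)
\end{equation}
uniformly in $x$ and~$j$, where $p(x)=\lim_j\alpha^{-j}M_j(x)\ge0$ takes finitely many values. Its value $p_0$ on the words leading to the initial state is positive, because this state is terminal and belongs to the primitive block. From $M_{j+r}(x)=\sum_{w\in\Sigma^r}M_j(xw)$ we get
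\begin{equation}\label{eq:harmonic}
\sum_{w\in\Sigma^r}p(xw)=\alpha^rp(x).
\end{equation}

First we show that a single integer accounts for an exponentially small proportion of the words in $L\cap\Sigma^k$.

\begin{lemma}\label{l:gamma}
There is a number $\gamma$ with $1\le\gamma<\alpha$ such that
\begin{equation}\label{eq:gamma}
\max_{n\in\mathbb{Z}}f_k(n)=\mathcal{O}(\gamma^k).
\end{equation}
\end{lemma}

\begin{proof}
Put $r=2R+1$. The word $1\,0^R$ is minimal, so by Proposition~\ref{p:reset} both $0^r$ and $0^R1\,0^R$ lead from the initial state to itself. Hence $\alpha^r\ge2$ by~\eqref{eq:harmonic}, and the equation $\gamma^r=\alpha^r-p_0/\max p$ defines a number $\gamma\in[1,\alpha)$.

Fix $n$ and $k\ge r$, and let $W_j$ be the set of prefixes of length $j$ of the words counted by $f_k(n)$. Let $j\le k-r$ and $x\in W_j$. By Proposition~\ref{p:reset}, the words $x\,0^r$ and $x\,0^R1\,0^R$ both lead to the initial state; in particular $\alpha^rp(x)\ge p_0$. Their values differ by $U_R>2C$, whereas by~\eqref{eq:basic} all words of $W_{j+r}$ have values within $C$ of $\beta^{j+r-k}n$. So one of the two is missing from $W_{j+r}$, and \eqref{eq:harmonic} gives
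\begin{equation*}
\sum_{w:\,xw\in W_{j+r}}p(xw)\le\alpha^rp(x)-p_0\le\gamma^rp(x).
\end{equation*}
Now let $j$ be the largest multiple of $r$ not exceeding $k-r$. By induction, $\sum_{x\in W_j}p(x)\le p_0\gamma^j$, and so $\#W_j\le\alpha^r\gamma^j$. Finally, $f_k(n)\le(\#\Sigma)^{2r}\,\#W_j$.
\end{proof}

In what follows, $\gamma\in[1,\alpha)$ is any number satisfying~\eqref{eq:gamma}. By~\eqref{eq:ffk},
\begin{equation}\label{eq:pointwise}
f(n)=\mathcal{O}\big(|n|^{\log_\beta\gamma}\big)\qquad(n\ne0).
\end{equation}
The next estimate replaces the limit measure and the Berry--Esseen inequality.

\begin{prop}\label{p:scales}
If $\lambda>\log_\beta\max(\gamma,|\alpha_2|)$, then $S(\beta t)-\alpha S(t)=\mathcal{O}(t^\lambda)$ for $t\ge1$.
\end{prop}

\begin{proof}
Put $\sigma=\beta^\lambda$ and $k=\lceil\log_\beta t+\kappa\rceil$. By~\eqref{eq:ffk},
\begin{equation*}
S(\beta^it)=\#\{z\in L\cap\Sigma^{k+i}:\ |[z]|<\beta^it\}\qquad(i=0,1).
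\end{equation*}
Let $x$ be a prefix of a word of~$L$, of length $\ell\le k$. Call $x$ \emph{critical} if $|[x]|$ is within $C$ of $\beta^{\ell-k}t$. If $x$ is not critical, then \eqref{eq:basic} shows that, for $i=0,1$ and all $u\in\Sigma^{k+i-\ell}$,
\begin{equation}\label{eq:decided}
|[xu]|<\beta^it\quad\mbox{if and only if}\quad|[x]|<\beta^{\ell-k}t.
\end{equation}
The condition on the right depends neither on $u$ nor on~$i$.

There are $\mathcal{O}(\gamma^\ell)$ critical prefixes of length~$\ell$, uniformly in~$t$. This is trivial for $\ell<R$. For $\ell\ge R$, replace the last $R$ digits by zeros. This map is at most $(\#\Sigma)^R$-to-one, its image lies in $L\cap\Sigma^\ell$ by Proposition~\ref{p:reset}, and it changes values by $\mathcal{O}(1)$. The images thus represent a bounded number of integers, and \eqref{eq:gamma} applies.

Sort the words of $L$ of lengths $k$ and $k+1$ by their shortest non-critical prefix~$x$ of length at most~$k$. Only $\mathcal{O}(\gamma^k)$ words have no such prefix. For each length~$\ell$, only $\mathcal{O}(\gamma^\ell)$ prefixes $x$ occur, since $x$ is empty or is a critical prefix followed by one digit. By \eqref{eq:decided} and~\eqref{eq:PF}, the words beginning with $x$ contribute to $S(\beta t)-\alpha S(t)$ either $0$ or
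\begin{equation*}
M_{k+1-\ell}(x)-\alpha M_{k-\ell}(x)=\mathcal{O}(\sigma^{k-\ell}).
\end{equation*}
Since $\gamma<\sigma$, the total is $\mathcal{O}\big(\sum_{\ell=0}^k\gamma^\ell\sigma^{k-\ell}\big)=\mathcal{O}(\sigma^k)=\mathcal{O}(t^\lambda)$.
\end{proof}

Summing a geometric series now gives the second part of the result of Grabner and Steiner, in a sharper form.

\begin{theorem}\label{thm:sum}
Let $U$ be as in Theorem~\ref{thm:regular} and $\{0,1\}\subseteq\Sigma\subseteq\mathbb{Z}$. There is a continuous function $\Phi$ of period~$1$ such that
\begin{equation}\label{eq:main}
\sum_{|n|<N}f(n)=N^{\log_\beta\alpha}\,\Phi(\log_\beta N)+\mathcal{O}(N^\lambda)
\end{equation}
for every $\lambda>\log_\beta\max(\gamma,|\alpha_2|)$. Here $\max(\gamma,|\alpha_2|)<\alpha$.
\end{theorem}

\begin{proof}
We may assume that $q=\beta^\lambda/\alpha<1$. Put $\Psi(s)=\alpha^{-s}S(\beta^s)$ for $s\ge0$. Proposition~\ref{p:scales} says that $\Psi(s+1)-\Psi(s)=\mathcal{O}(q^s)$. Hence the limit $\Phi(s)=\lim_{j\to\infty}\Psi(s+j)$ over the integers $j$ exists, has period~$1$, and satisfies $\Phi(s)-\Psi(s)=\mathcal{O}(q^s)$. This is~\eqref{eq:main}.

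The only discontinuities of $\Psi$ are jumps at the points $s$ with $\beta^s\in\mathbb{Z}$. They have size $\alpha^{-s}\big(f(\beta^s)+f(-\beta^s)\big)$, which is $\mathcal{O}(q^s)$ by~\eqref{eq:pointwise}. Therefore
\begin{equation*}
\limsup_{s'\to s}|\Phi(s')-\Phi(s)|=\mathcal{O}(q^s)\qquad(s>0).
\end{equation*}
The left-hand side is periodic in~$s$, so it vanishes, and $\Phi$ is continuous.
\end{proof}

We close by checking that Theorem~\ref{thm:sum} contains \cite[Theorem~3.11]{GS}, including its error term. The exponent given there is
\begin{equation*}
\lambda_0=\log_\beta\alpha-\zeta,\qquad\zeta=\frac{2\theta\eta}{\eta(\theta+2)+2\theta},\qquad\theta=\log_\beta\frac\alpha\gamma,\qquad\eta=\frac{\xi}{1+\xi},
\end{equation*}
where $\xi=\log_\beta\big(\alpha/(|\alpha_2|+\varepsilon)\big)>0$ for a small $\varepsilon>0$. Since $1/\zeta=3/2+1/\theta+1/\xi$, we have $\zeta<\min(\theta,\xi)$. Thus $\lambda_0>\log_\beta\max(\gamma,|\alpha_2|)$, and \eqref{eq:main} holds with exponents strictly below~$\lambda_0$.

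It remains to see that the numbers $\gamma$ allowed in~\cite{GS} satisfy~\eqref{eq:gamma}. Let $L_\beta$ be the set of words $x$ for which no lighter word $y$ has $x(\beta)=\beta^my(\beta)$ with $m\in\mathbb{Z}$. The condition in~\cite{GS} is that at most $\mathcal{O}(\gamma^k)$ words $x\in L_\beta\cap\Sigma^k$ share the same~$x(\beta)$. Write a word counted by $f_k(n)$, $k\ge R$, as $xw$ with $|w|=R$. By Proposition~\ref{p:reset}, $x\,0^j$ is minimal for all $j\ge R$. If $x(\beta)=\beta^my(\beta)$, then $[x\,0^j]=[y\,0^{j+m}]$ for large $j$ by~\eqref{eq:profile}, whence $\|x\|\le\|y\|$. So $x\in L_\beta$. For given $k$ and~$n$, Proposition~\ref{p:carries} leaves at most $\#F$ possibilities for~$\bar x$, and $\bar x$ determines $x(\beta)$ by~\eqref{eq:profile}. As there are at most $(\#\Sigma)^R$ choices for~$w$, \eqref{eq:gamma} follows.

\begin{thebibliography}{Zho26}

\bibitem[AZ13]{AZ}
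S.~Akiyama and T.~Za\"{\i}mi, \emph{Comments on the height reducing property}, Cent. Eur. J. Math. \textbf{11} (2013); arXiv:1205.1184.

\bibitem[Can84]{Can}
J.~W. Cannon, \emph{The combinatorial structure of cocompact discrete hyperbolic groups}, Geom. Dedicata \textbf{16} (1984), 123--148.

\bibitem[FPS11]{FPS}
Ch. Frougny, E.~Pelantov\'a, and M.~Svobodov\'a, \emph{Parallel addition in non-standard numeration systems}, Theoret. Comput. Sci. \textbf{412} (2011); arXiv:1102.5683.

\bibitem[Fro92]{Fro}
Ch. Frougny, \emph{Representations of numbers and finite automata}, Math. Systems Theory \textbf{25} (1992), 37--60.

\bibitem[FS08]{FS}
Ch. Frougny and W.~Steiner, \emph{Minimal weight expansions in Pisot bases}, J. Math. Cryptol. \textbf{2} (2008), 365--392; arXiv:0803.2874.

\bibitem[GH06]{GH}
P.~J. Grabner and C.~Heuberger, \emph{On the number of optimal base 2 representations of integers}, Des. Codes Cryptogr. \textbf{40} (2006), 25--39.

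\bibitem[GS11]{GS}
P.~J. Grabner and W.~Steiner, \emph{Redundancy of minimal weight expansions in Pisot bases}, Theoret. Comput. Sci. \textbf{412} (2011); arXiv:1103.0267. Statement numbers refer to the arXiv version.

\bibitem[HH12]{HH}
F.~Heigl and C.~Heuberger, \emph{Analysis of digital expansions of minimal weight}, AofA'12, Discrete Math. Theor. Comput. Sci. Proc. \textbf{AQ} (2012), 399--412.

\bibitem[LM95]{LM}
D.~Lind and B.~Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, 1995.

\bibitem[NS95]{NS}
W.~D. Neumann and M.~Shapiro, \emph{Automatic structures, rational growth, and geometrically finite hyperbolic groups}, Invent. Math. \textbf{120} (1995), 259--287.

\bibitem[Rei60]{Rei}
G.~W. Reitwiesner, \emph{Binary arithmetic}, Advances in Computers, vol.~1, Academic Press, 1960, pp.~231--308.

\bibitem[Sak09]{Sak}
J.~Sakarovitch, \emph{Elements of automata theory}, Cambridge University Press, 2009.

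\bibitem[Zho23]{Zho1}
N.~H. Zhou, \emph{On the representation functions of certain numeration systems}, preprint, 2023, arXiv:2305.00792.

\bibitem[Zho26]{Zho2}
N.~H. Zhou, \emph{Periodic counting, carry synchronization, and primes in nonstandard numeration systems}, preprint, 2026, arXiv:2611.07446.

\end{thebibliography}
\end{document}
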